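# Exact threshold and infinite-order dynamical transition in the generalized Bose-Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical transition of the $N$-component Bose-Anderson impurity model has so far been established only numerically, and only for $N=\infty$. We treat it analytically. For every $N$ and every repulsion $U$, we prove that the static part of the order parameter after a quench cannot exceed $\sqrt2$ times its initial value. For hard-core bosons at $N=\infty$ near the empty Mott lobe, we prove that a dynamical transition exists and that this bound gives its exact position. Quenches towards higher occupation relax up to the threshold, with a phase shift that we obtain in closed form. Beyond it the order parameter never comes to rest. The transition is of infinite order: at relative distance $\delta$ above threshold, the system stays near equilibrium until a time $t_*$ with $\ln t_*\simeq2\sqrt2\,\pi\ln2/\sqrt\delta$.

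## I. Introduction

The long-time state of a quenched quantum system can change abruptly as the quench amplitude is varied. Such dynamical transitions are well documented in closed systems [1,2]. In an open system they are harder to establish, because no finite observation time separates persistent motion from very slow relaxation.

The Bose-Anderson impurity model is a natural testing ground. Its ground state is a local Mott insulator (lMI) or a local Bose-Einstein condensate (lBEC) [3]. Chichinadze, Ribeiro, Shchadilova and Rubtsov [4] introduced an $N$-component version and integrated its $N=\infty$ equations numerically. For quenches inside the lBEC they found a critical amplitude separating relaxation from persistent phase rotation. Chichinadze and Rubtsov [5] then fitted power laws near that point. Both papers argue that a quench towards higher occupation never relaxes, and both leave finite $N$ open.

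For $U=\infty$ the model describes superradiance near a band edge, where steady precession was found numerically for an initially empty bath [6]. Its multiboson bound states were studied in Ref. [7]. Rigorous stability results exist for standing waves of Schrödinger equations with a point nonlinearity [8]. They assume finite particle number, whereas the lBEC cloud contains infinitely many particles. To our knowledge there is no earlier proof of a dynamical transition in this model, and no formula for a threshold.

In this paper we show that the tail of the initial cloud controls the late-time dynamics. It yields an obstruction to relaxation for all $N$ and $U$. In the hard-core limit near the empty lobe we prove that this obstruction is sharp, and we determine the critical singularity.

Section II sets up the model, Sec. III states the results, and Sec. IV discusses their meaning and limits. Section V concludes. The proofs are in Appendices A and B.

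## II. Model and method

The Hamiltonian is [4]

$$
H=\sum_{j=1}^N\Big[\varepsilon n_j+\frac U2n_j(n_j-1)\Big]-\frac V{\sqrt N}\sum_{j,k}(a_j^\dagger b_k+\text{h.c.})+\sum_k\epsilon_kb_k^\dagger b_k, \tag{1}
$$

with $0<U\le\infty$ and $\epsilon_k=2(3-\cos k_x-\cos k_y-\cos k_z)$. Here $\sum_k$ is the normalized Brillouin-zone integral, and there is no bulk condensate at $k=0$. At $t=0$ the level $\varepsilon$ jumps from $\varepsilon_i$ to $\varepsilon_f$.

Let $A=N^{-1}\sum_ja_j$ and $a(t)=\langle A(t)\rangle$, and let $n(t)$ be the occupation per component. We write $\rho_i,\rho_f$ for the equilibrium values of $|a|$ at $\varepsilon_i,\varepsilon_f$, and choose $a(0)=\rho_i$.

The bath enters through the kernels

$$
G(t)=V^2\sum_ke^{-i\epsilon_kt}=V^2e^{-6it}J_0(2t)^3,\qquad K(t)=V^2\sum_k\frac{e^{-i\epsilon_kt}}{\epsilon_k}=i\int_t^\infty G .
$$

Put $\Delta=K(0)\approx0.253\,V^2$, $\kappa=V^2/4\pi$ and $g(t)=(\pi t)^{-1/2}$. The Bessel asymptotics give

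$$
K(t)=\kappa e^{-i\pi/4}g(t)+O(t^{-3/2}). \tag{2}
$$

For $N=\infty$, each component feels the classical field $-\lambda a_j^\dagger-\bar\lambda a_j$, where [4]

$$
\lambda=\rho_iK+iG*a=\Delta a-K*\dot a,\qquad \dot n=-2\,\mathrm{Im}(\bar a\lambda). \tag{3}
$$

The star denotes convolution on $[0,t]$. If also $U=\infty$, the equations close:

$$
i\dot a=\varepsilon_fa-w\lambda,\qquad w=1-2n,\qquad|a|^2=n(1-n). \tag{4}
$$

## III. Results

### A. Equilibrium

In the lBEC the bath has the coherent displacement $\langle b_k\rangle=V\sqrt N\rho_i/\epsilon_k$. This cloud decays as the inverse distance from the impurity. In terms of the freely evolving field $\hat\lambda_0(t)=VN^{-1/2}\sum_ke^{-i\epsilon_kt}b_k$, the initial state $\Psi$ satisfies

$$
\big\|\hat\lambda_0(t)\Psi-\rho_iK(t)\Psi\big\|=o(t^{-1/2}). \tag{5}
$$

The left side vanishes when the cloud is a coherent state. Appendix A verifies (5) for exact pure-phase ground states at finite $N$.

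For $N=U=\infty$, the lBEC occupies $|\varepsilon|<\Delta$, where

$$
w=\varepsilon/\Delta,\qquad\rho^2=\tfrac14\,(1-\varepsilon^2/\Delta^2).
$$

The empty Mott lobe is $\varepsilon>\Delta$.

### B. Arbitrary $N$ and $U$

Define the logarithmic time average $A_T=(\ln T)^{-1}\int_1^TA(t)\,dt/t$.

**Theorem 1.** *For every $N$ and $U$, and every finite-energy initial state obeying (5),*

$$
\limsup_{T\to\infty}\Big\|\Big(A_T-\frac{1+i}2\rho_i\Big)\Psi\Big\|\le\frac{\rho_i}{\sqrt2}. \tag{6}
$$

*The same inequality holds for $N=\infty$, with $a(t)$ in place of $A(t)\Psi$. In particular, the order parameter cannot relax to an equilibrium value if $\rho_f>\sqrt2\rho_i$.*

*For $N=\infty$, if $a(t)\to\rho e^{i\theta}\neq0$ and $t\dot a(t)\to0$, the limit lies on the boundary of the disc (6):*

$$
\rho=\rho_i(\cos\theta+\sin\theta). \tag{7}
$$

The theorem includes the original model, $N=1$. For $\rho_i=0$ it shows that a quench from the lMI never produces static order, as observed at $N=\infty$ in Ref. [4].

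### C. Quenches within the lBEC phase

We now take $N=U=\infty$ and $0<\Delta<6$. Put

$$
r=\frac{\rho_i}{\rho_f},\qquad\delta=1-\sqrt2\,r,\qquad\varepsilon_c=\sqrt{\frac{\Delta^2+\varepsilon_f^2}2}.
$$

Then $\delta=0$ corresponds to $|\varepsilon_i|=\varepsilon_c$.

**Theorem 2.** *There are constants $c_0,\mu_0>0$, depending only on $V$, such that the following holds whenever $\varepsilon_f>0$, $0<\rho_f^2\le\mu_0$ and $|\varepsilon_i|<\Delta$.*

*(a) If $\varepsilon_i>0$ and $1/\sqrt2\le r\le1+c_0$, then*

$$
a(t)\to\rho_fe^{i\theta_\infty},\qquad\theta_\infty=\arcsin\frac1{\sqrt2\,r}-\frac\pi4 . \tag{8}
$$

*At $r=1/\sqrt2$, the difference $\pi/4-\arg a(t)$ lies between two positive multiples of $1/\ln t$ for large $t$.*

*(b) If $|\varepsilon_i|>\varepsilon_c$, then $a(t)$ does not relax to an equilibrium value. If $\varepsilon_i>\varepsilon_c$, it has no limit at all, and $|a(t)|\ge\rho_i$ for all $t$.*

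*(c) Let $t_*$ be the first time at which $\arg a=\pi/4+\delta^{1/4}$. As $\varepsilon_i$ decreases to $\varepsilon_c$ at fixed $\varepsilon_f$,*

$$
\sqrt\delta\,\ln t_*\to2\sqrt2\,\pi\ln2 . \tag{9}
$$

Thus a quench towards higher occupation, $\varepsilon_i>\varepsilon_f$, **relaxes if and only if $\varepsilon_i\le\varepsilon_c$**. The statement of Refs. [4,5] that such quenches never relax therefore fails in the hard-core limit.

The theorem also proves a transition in the direction studied in those papers, $\varepsilon_i<\varepsilon_f$. Small quenches relax by (a), and those with $\varepsilon_i<-\varepsilon_c$ do not by (b). Relaxation therefore first fails at a strictly positive critical amplitude, which is at most $\varepsilon_f+\varepsilon_c$.

## IV. Discussion

### A. Mechanism of the transition

Suppose that $a$ has settled at $\rho e^{i\theta}$. Equations (2) and (3) then give the particle flux into the impurity,

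$$
\dot n\simeq\sqrt2\,\kappa\,g(t)\,\rho\,[\rho_i(\cos\theta+\sin\theta)-\rho]. \tag{10}
$$

The first term is supplied by the old cloud, and the second is spent on extending the new one. Since $g$ is not integrable, the two must balance. The phase adjusts the supply, which is largest at $\theta=\pi/4$. This explains the factor $\sqrt2$. The counting argument of Refs. [4,5] misses this supply, because it treats the number of available particles as finite.

Below threshold the balance has two solutions, $\theta_\infty$ and $\pi/2-\theta_\infty$, which merge at $\delta=0$. Near the merger, $\eta=\theta-\pi/4$ effectively obeys

$$
\ln4\;\frac{d\eta}{d\ln t}=\delta+\frac{\eta^2}2 .
$$

Appendix B makes this precise. Two fixed points colliding in a logarithmic flow are the standard source of Berezinskii-Kosterlitz-Thouless scaling [9]. Here the logarithmic variable is time.

### B. The power laws found numerically

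This subsection is a formal linearization and is not part of the theorems. Insert a perturbation proportional to $t^\alpha$ into the late-time phase equation (B7), at either solution of (7). This gives

$$
\frac{\sqrt\pi\,\Gamma(1+\alpha)}{\Gamma(\frac12+\alpha)}=1\mp\sqrt{2r^2-1}.
$$

The upper sign belongs to $\theta_\infty$, which is stable. The lower sign belongs to $\pi/2-\theta_\infty$ and gives $\alpha>0$.

This suggests that the separatrix of Refs. [4,5] ends at the second solution, and it would explain why its instability is algebraic. The index $1.30$ fitted in Ref. [5] would correspond to $r\approx1.12$. Our formula depends on $r$, whereas that paper reports a constant index. We have not tested the formula against their data.

### C. Scope

Theorem 2 requires $N=U=\infty$ and a final state near the empty lobe. At finite $N$ or $U$ we prove the obstruction, but not its sharpness. Above threshold we prove that the motion persists. That it becomes a uniform rotation remains a numerical finding of Refs. [4,5].

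## V. Conclusions

Particle conservation and the tail of the initial cloud confine the static order parameter to an explicit disc, for every $N$ and $U$. For hard-core bosons at $N=\infty$ near the empty lobe, this constraint locates a true dynamical transition. We have obtained its position, the final phase on the relaxing side, and the essential singularity of the escape time. Whether a sharp transition survives at finite $N$ remains open.

## Appendix A: Proof of Theorem 1

### 1. Ground states satisfy (5)

Let $\Psi$ be a ground state of the initial Hamiltonian $H_i$, with energy $E_i$. Assume it is a pure phase, meaning that it is the only ground-state vector in its representation.

The commutator $[H_i,b_k]$ gives the standard pull-through formula

$$
b_k\Psi=V\sqrt N\,(H_i-E_i+\epsilon_k)^{-1}A\Psi .
$$

Hence $\hat\lambda_0(t)\Psi=K_{H_i-E_i}(t)A\Psi$, where

$$
K_\omega(t)=i\int_t^\infty G(u)e^{-i\omega(u-t)}du .
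$$

Up to $O(u^{-5/2})$, $G(u)$ is a combination of the terms $u^{-3/2}e^{-iEu}$ with $E=0,4,8,12$. Thus $\sqrt t\,K_\omega(t)$ is bounded uniformly in $\omega\ge0$, and it tends to zero for each $\omega>0$. The component of $A\Psi$ at $\omega=0$ is $\rho_i\Psi$. Dominated convergence in the spectral measure gives (5).

### 2. The disc

Complete the square in $b_k$ and use $A^\dagger A\le N^{-1}\sum_jn_j$. This gives

$$
H\ge\sum_j\Big[(\varepsilon_f-\Delta)n_j+\frac U2n_j(n_j-1)\Big].
$$

By energy conservation, $n(t)$ and $X(t)=A(t)\Psi$ are bounded.

The Heisenberg equations give $\hat\lambda=\hat\lambda_0+iG*A$ for the bath field, and $\dot n=-2\,\mathrm{Im}\langle X,\hat\lambda\Psi\rangle$. Integrating,

$$
Q_T(X,X)+2\,\mathrm{Im}\int_0^T\langle X,\hat\lambda_0\Psi\rangle\,dt=n(0)-n(T), \tag{A1}
$$

where

$$
Q_T(X,Y)=\int_0^T\!\!\int_0^TG(t-t')\langle X(t),Y(t')\rangle\,dt\,dt' .
$$

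For $N=\infty$, Eq. (3) gives the same identity with $X=a$ and $\Psi=1$.

The form $Q_T$ is nonnegative, since $G$ is the Fourier transform of a positive measure. So for any constant vector $Z$,

$$
Q_T(X,X)\ge2\,\mathrm{Re}\,Q_T(Z,X)-Q_T(Z,Z).
$$

Moreover, $G=iK'$ gives

$$
Q_T(Z,X)=i\int_0^T\big[K(T-t)-\overline{K(t)}\big]\langle Z,X(t)\rangle\,dt .
$$

Define the averages

$$
X_1(T)=\int_0^1\frac{X(\xi T)}{2\sqrt\xi}\,d\xi,\qquad X_2(T)=\int_0^1\frac{X(\xi T)}{2\sqrt{1-\xi}}\,d\xi .
$$

Insert (2) and (5) into (A1), and divide by $2\kappa\sqrt{T/\pi}$. Uniformly for bounded $Z$,

$$
2\,\mathrm{Re}\langle Z,e^{-i\pi/4}X_1+e^{i\pi/4}X_2\rangle-\sqrt2\,\|Z\|^2-2\rho_i\,\mathrm{Re}\langle X_1,e^{i\pi/4}\Psi\rangle\le o(1).
$$

Now average over $T\in[1,T']$ with the measure $dT/(T\ln T')$. Rescaling $T$ by $\xi$ changes the average of $X$ by $O(|\ln\xi|/\ln T')$. Hence $X_1$ and $X_2$ both average to $A_{T'}\Psi+o(1)$. Choosing $Z=A_{T'}\Psi$ gives

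$$
\sqrt2\,\|Z\|^2-2\rho_i\,\mathrm{Re}\langle Z,e^{i\pi/4}\Psi\rangle\le o(1),
$$

which is (6).

### 3. The circle

If $t\dot a\to0$, dominated convergence gives

$$
\int_0^t\big[(1-t'/t)^{-1/2}-1\big]\dot a(t')\,dt'\to0 .
$$

With (2), this yields $K*\dot a=\kappa e^{-i\pi/4}g(t)[a(\infty)-\rho_i+o(1)]$. Thus (10) holds up to $o(t^{-1/2})$. Since $n$ is bounded, the bracket in (10) vanishes, which is (7). ∎

## Appendix B: Proof of Theorem 2

Write $\mu=\rho_f^2$ and $w_f=\varepsilon_f/\Delta$, and let $n_i,n_f$ be the equilibrium occupations. The constants $C,c>0$ are independent of $\mu$, $r$ and time. We choose $\mu_0$ last.

### 1. Energy bound and part (b)

Put $\beta_k=\langle b_k\rangle/\sqrt N$. Up to a constant, the conserved energy per component is

$$
\Delta(n-n_f)^2+\sum_k\epsilon_k\,|\beta_k-Va/\epsilon_k|^2 .
$$

The sum vanishes at $t=0$. Using the Cauchy-Schwarz inequality for $\lambda=V\sum_k\beta_k$, we get

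$$
|n-n_f|\le|n_i-n_f|,\qquad|\lambda-\Delta a|\le\Delta|n_i-n_f|. \tag{B1}
$$

The first claim of (b) is Theorem 1. For $\varepsilon_i>\varepsilon_c$, (B1) gives $n_i\le n<1/2$, so $|a|\ge\rho_i$.

Suppose that $a\to a_\infty$. Then $w$ has a limit $w_\infty$, and $\lambda\to\Delta a_\infty$ because $G$ is integrable. Equation (4) forces $(\varepsilon_f-w_\infty\Delta)a_\infty=0$. Hence $|a_\infty|=\rho_f$, contradicting Theorem 1. This proves (b).

From now on, $\varepsilon_i>0$ and $0.7\le r\le1+c_0$.

### 2. Reduction to a half-order equation

We reduce the dynamics to an Abel-type equation, as is customary for point nonlinearities [10]. Equations (3) and (4) are equivalent to

$$
K*\dot a-\frac{i\dot a}{w_f}=S,\qquad S=\frac{(w-w_f)\lambda}{w_f}=\frac{\Delta(w-w_f)}w\Big(a-\frac{i\dot a}{\varepsilon_f}\Big).
$$

Thus $a=\rho_i+R*S$. The Laplace transform of $R$, with Laplace variable $-iz$, is $1/L(z)$, where

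$$
L(z)=\Delta-\Sigma(z)-\frac z{w_f},\qquad\Sigma(z)=V^2\sum_k\frac1{\epsilon_k-z}.
$$

We use the following properties of the cubic-lattice Green function [11]:

- $\mathrm{Im}\,\Sigma(E+i0)>0$ on $(0,12)$, and $\Sigma(12)=-\Delta$.
- The boundary value is analytic except at $0,4,8,12$. Near each of these points it is analytic in the square root of the distance.
- Near zero, $\Sigma=\Delta-\kappa\sqrt{-z}+\dots$ is a real power series in $\sqrt{-z}$.

The function $L$ vanishes only at $z=0$. Indeed, $\mathrm{Im}\,L<0$ in the upper half-plane and on the band, $L>0$ for $z<0$, and $L\le2\Delta-12<0$ for $z\ge12$. Therefore

$$
R(t)=\frac i\pi\int_0^{12}e^{-iEt}\,\mathrm{Im}\frac1{L(E+i0)}\,dE .
$$

Near zero, $\mathrm{Im}(1/L)$ equals $\kappa^{-1}E^{-1/2}$ times an analytic function with value 1 at $E=0$. Its other singularities are of square-root type. The endpoint asymptotics of Fourier integrals then give, uniformly for $w_f\in[1/2,1]$,

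$$
|R(0)|\le C,\qquad\big|R(t)-\kappa^{-1}e^{i\pi/4}g(t)\big|+|R'(t)|\le\frac C{\sqrt t\,(1+t)}. \tag{B2}
$$

Rescale by setting

$$
t=\Big(\frac\kappa{2\Delta\mu}\Big)^2\tau,\qquad a=\rho_fx,\qquad S=2\Delta\mu\rho_f\,s .
$$

Use $\rho_f^2-|a|^2=(n_f-n)(1-n-n_f)$ in the expression for $S$. We obtain the exact system

$$
v=r+e^{i\pi/4}g*s,\qquad x=v+\chi_1,\qquad s=\varphi\,(1-|x|^2)(x+\chi_2). \tag{B3}
$$

Here $\varphi=1+O(\mu)$ is real, $\chi_1$ comes from the remainder of $R$ in (B2), and $\chi_2=-i\dot a/(\varepsilon_f\rho_f)$.

Put $y=1-|v|^2$, $\chi=|\chi_1|+|\chi_2|$ and $\|f\|_\tau=\sup_{\sigma\le\tau}\sqrt\sigma\,|f(\sigma)|$. Equation (B1) gives $|s|\le C|1-r|$. Using (B2) and $\dot a=R(0)S+R'*S$, we find

$$
|y|\le C|1-r|,\qquad\chi\le C\mu\min\{|1-r|,\ \|s\|_\tau\tau^{-1/2}\},\qquad\|s\|_\tau\le C\|y\|_\tau. \tag{B4}
$$

The last bound follows by absorbing $C\mu\|s\|_\tau$ in $\|s\|_\tau\le C\|y\|_\tau+C\mu\|s\|_\tau$. For $r\le1$, (B1) also gives $|v|\ge r-C\mu\ge0.69$.

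### 3. Amplitude and phase equations

Extend $v$ by the constant $r$ to negative times, and define

$$
Df(\tau)=\frac1{2\sqrt\pi}\int_{-\infty}^\tau\frac{f(\tau)-f(\sigma)}{(\tau-\sigma)^{3/2}}d\sigma,\qquad\Xi(\tau)=\frac1{2\sqrt\pi}\int_{-\infty}^\tau\frac{|v(\tau)-v(\sigma)|^2}{(\tau-\sigma)^{3/2}}d\sigma .
$$

Since $s$ is smooth and $D$ inverts convolution with $g$, we have $Dv=e^{i\pi/4}s$. The identity $D|v|^2=2\,\mathrm{Re}(\bar vDv)-\Xi$, of the type used in Ref. [12], gives

$$
Dy+\sqrt2\,\varphi|v|^2y=\Xi+O(\chi). \tag{B5}
$$

We need two elementary estimates.

*Contact estimate.* Suppose that $|y|\le y_0$, and that $\sqrt\sigma\,y(\sigma)$ attains a positive maximum over $[0,\tau]$ at $\tau$. Then $Dy(\tau)\ge-Cy_0\tau^{-1/2}$. To see this, use $y(\tau)-y(\sigma)\ge-Cy_0(\tau-\sigma)/\tau$ for $\sigma>\tau/2$, and $y(\tau)-y(\sigma)\ge-2y_0$ otherwise. The same estimate applies to $-y$.

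*Increment estimate.* For $0<u\le\tau$, write $v(\tau)-v(\tau-u)=e^{i\pi/4}(P_1-P_2)$, where

$$
P_1=\int_{\tau-u}^\tau g(\tau-\sigma)s\,d\sigma,\qquad P_2=\int_0^{\tau-u}[g(\tau-u-\sigma)-g(\tau-\sigma)]s\,d\sigma .
$$

Both weights are positive. Integrating them against $\sigma^{-1/2}$ gives

$$
|P_1|,\ |P_2|\le\frac2{\sqrt\pi}\,\|s\|_\tau\arcsin\sqrt{u/\tau}. \tag{B6}
$$

In particular, $\Xi\le C\|s\|_\tau^2\tau^{-1/2}$.

For the phase $\theta=\arg a$, write $s=q\,(e^{i\theta}+O(\chi))$ with the real function $q=\varphi(1-|x|^2)|x+\chi_2|$. Define

$$
W_\tau(d\sigma)=\sqrt2\,g(\tau-\sigma)q(\sigma)\,d\sigma,\qquad F(\theta)=1-\sqrt2\,r\sin(\theta+\pi/4).
$$

Multiply the first equation of (B3) by $\sqrt2\,e^{-i\theta(\tau)-i\pi/4}$ and take the imaginary part. Whenever $\|y\|_\tau\le C$, the result is

$$
\mathcal I(\tau):=\int_0^\tau\sin[\theta(\tau)-\theta(\sigma)]\,W_\tau(d\sigma)=F(\theta)-(1-|v|)+O\big(\mu(1+\tau)^{-1/3}\big). \tag{B7}
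$$

For the error term we used (B4), which gives $|q|+\chi/\mu\le C(1+\tau)^{-1/2}$, and the bound $g*(1+\tau)^{-1}\le C(1+\tau)^{-1/3}$.

### 4. Small quenches

Let $|1-r|\le c_0$. Evaluate (B5) at the point where $\|y\|_\tau$ is attained. The two estimates above and (B4) give

$$
\|s\|_\tau\le C\big(|1-r|+\|s\|_\tau^2\big).
$$

The norm is continuous in $\tau$ and starts at zero. For small $c_0$, it follows that $\|s\|_\tau\le C|1-r|$ for all $\tau$.

Consequently $y,\chi\to0$, and both $|\theta|$ and the total variation of $W_\tau$ are at most $C|1-r|$. In this range $|F(\theta)|\ge|\theta-\theta_\infty|/2$.

The weight that $W_\tau$ gives to any fixed interval tends to zero. Hence (B7) implies

$$
\limsup|\theta-\theta_\infty|\le Cc_0\limsup|\theta-\theta_\infty| .
$$

For small $c_0$ this proves (8). We now fix $c_0$.

### 5. Amplitude bounds for finite quenches

Let $0.7\le r\le1-c_0$. Let $\tau_e\le\infty$ be the first exit time of $\theta$ from the interval $(-0.01,\ \pi/4+0.02)$.

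**Lemma.** *There is a constant $M$ such that, with $m=c_0/8$ and $\mu$ small,*

$$
m(1+\tau)^{-1/2}<y(\tau)<M\tau^{-1/2}\qquad(0<\tau\le\tau_e).
$$

*Proof.* Both bounds hold initially. Let $\tau$ be the first time at which one fails. Up to that time, (B4) gives $\chi(\sigma)\le C\mu M(1+\sigma)^{-1/2}$. Hence $q>0$, and both $v$ and $s$ lie in a sector of opening $0.82$.

*Lower bound.* At a contact with the lower bound, $y(\tau)$ is a running minimum. Keeping only negative times in $Dy$ gives

$$
Dy\le-(c_0-m)(\pi\tau)^{-1/2}.
$$

But (B5) and $\Xi\ge0$ give $Dy\ge-(1.5m+C\mu M)\tau^{-1/2}$. These inequalities are incompatible for small $\mu$.

*Upper bound.* At a contact, $y(\tau)=M\tau^{-1/2}$. We first claim that

$$
y(\sigma)|v(\sigma)|\le M|v(\tau)|\,\sigma^{-1/2}\qquad(\sigma\le\tau).
$$

If $y(\sigma)\ge y(\tau)$, this follows from $|v(\sigma)|\le|v(\tau)|$. Otherwise it follows because $y\sqrt{1-y}$ increases on $[0,2/3]$, which contains all values of $y$. Thus $\|s\|_\tau\le(1+C\mu)M|v(\tau)|$.

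The numbers $P_1,P_2$ lie in a sector of opening less than $\pi/3$, so $|P_1-P_2|\le\max(|P_1|,|P_2|)$. For $u\le\tau/100$, (B6) therefore gives

$$
|v(\tau)-v(\tau-u)|\le d_1\sqrt u,\qquad d_1=1.01\,(1+C\mu)\frac2{\sqrt\pi}\,y(\tau)|v(\tau)| .
$$

Also, the ratio $v(\sigma)/v(\tau)$ has modulus at most $1/0.69$, and its argument is at most $0.82$ in absolute value. Every increment is therefore bounded by $d_2=1.06\,|v(\tau)|$.

We have

$$
\int_0^\infty\min(d_1^2u,\,d_2^2)\,u^{-3/2}du=4d_1d_2 ,
$$

and the range $u>\tau/100$ contributes at most $C\tau^{-1/2}$ to $\Xi$. Since $(4/\pi)(1.01)(1.06)<1.37$,

$$
\Xi\le1.37\,(1+C\mu)\,|v|^2y+C\tau^{-1/2}.
$$

Insert this bound and the contact estimate into (B5):

$$
(\sqrt2-1.37-C\mu)\,|v|^2M\le C .
$$

The constant on the right is independent of $M$, and $|v|\ge0.69$. This is impossible for large $M$ and small $\mu$. ∎

The lemma shows that, up to $\tau_e$, $q$ lies between two positive multiples of $(1+\tau)^{-1/2}$. Thus $W_\tau$ is a positive measure, and for any fixed $\tau_1>0$,

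$$
W_\tau([0,\xi\tau])\le C\sqrt\xi\quad(0<\xi\le1),\qquad W_\tau([0,\tau/2])\ge c\quad(\tau\ge\tau_1). \tag{B8}
$$

### 6. Phase bounds and part (a)

The phase cannot exit through $-0.01$. At such an exit $\mathcal I\le0$. Since $|v|\ge r-C\mu$, however, the right side of (B7) would be at least $0.01r-C\mu>0$.

Put $\eta=\theta-\pi/4$, so that $F=1-(1-\delta)\cos\eta$. Put $\Lambda(\tau)=\ln(3+\tau)$ and $\delta_+=\max(\delta,0)$. We claim that there are constants $b,B>0$ such that, up to $\tau_e$,

$$
\eta<-b/\Lambda\quad\text{as long as }\ \delta_+\Lambda^2\le c, \tag{B9}
$$

$$
\eta>-B/\Lambda\quad\text{if }\ \delta\ge0. \tag{B10}
$$

For (B9), note that $|\theta|\le C\sqrt\tau+C\mu$. For small $b$, a first contact can therefore occur only after some fixed time $\tau_1$. At that contact,

$$
\eta(\tau)-\eta(\sigma)\ge b\,[\Lambda(\sigma)^{-1}-\Lambda(\tau)^{-1}]\ge0 .
$$

By (B8), $\mathcal I\ge c_1b/\Lambda^2$ for some constant $c_1>0$. Since $|v|\le1$, (B7) gives

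$$
\mathcal I\le\delta_++\frac{b^2/2+C\mu}{\Lambda^2}.
$$

These bounds contradict each other if $b\le c_1/2$, $\delta_+\Lambda^2\le c_1b/4$ and $\mu$ is small.

At a first contact in (B10), we have

$$
\mathcal I\le B\int[\Lambda(\sigma)^{-1}-\Lambda(\tau)^{-1}]\,W_\tau(d\sigma)\le CB/\Lambda^2 .
$$

The last step follows from (B8), on splitting the integral at $\sigma=\sqrt\tau$. Equation (B7) gives $\mathcal I\ge(cB^2-C)/\Lambda^2$. This is a contradiction for large $B$.

Now let $r\ge1/\sqrt2$. By (B9), $\tau_e=\infty$ and $\theta<\pi/4$ at all times. The lemma gives $|x|\to1$.

Along a sequence on which $\theta$ tends to its upper limit, $\liminf\mathcal I\ge0$. Hence $F(\limsup\theta)\ge0$. In the same way, $F(\liminf\theta)\le0$.

On $[-0.01,\pi/4]$, $F$ is strictly decreasing and vanishes at $\theta_\infty$. Therefore $\theta\to\theta_\infty$. At $\delta=0$, (B9) and (B10) give the stated logarithmic rate. This proves (a).

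### 7. The escape time

Let $\delta\downarrow0$ at fixed $\mu$. Write $\ell=\ln\tau$ and $\ell_1=\delta^{-1/4}$. Let $\ell_*\le\infty$ be the first value of $\ell$ at which $\eta=\delta^{1/4}$. By (B9), $\ell_*>\ell_1$.

**The weights.** Uniformly for $\ell_1\le\ell\le\ell_*$, we claim that

$$
\int\ln(\tau/\sigma)\,W_\tau(d\sigma)\to\ln4 . \tag{B11}
$$

Take any sequence of such times with $\delta\to0$, and put $q_\tau(\xi)=\sqrt\tau\,q(\xi\tau)$. Then $0\le q_\tau\le C\xi^{-1/2}$.

By (B10) and the lemma, $v(\xi\tau)\to e^{i\pi/4}$ for each $\xi\in(0,1]$. Equation (B3) then gives $g*q_\tau\to1/\sqrt2$, pointwise and boundedly. Convolving once more with $g$, and using $g*g=1$, we get

$$
\int_0^\xi q_\tau\to\sqrt{2\xi/\pi}.
$$

Thus $q_\tau$ converges weakly to $(2\pi\xi)^{-1/2}$. In the variable $\xi=\sigma/\tau$, the measure $W_\tau$ tends to $d\xi/[\pi\sqrt{\xi(1-\xi)}]$. The mean of $\ln(1/\xi)$ under this measure is $\ln4$. The bound on $q_\tau$ controls both endpoints, so (B11) follows.

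**Comparison.** Fix $0<\gamma<1$, and put $\Phi(\zeta)=1-(1-\delta)\cos\zeta\ge\delta$ and $u_0=\delta^{-1/8}$. Let $\zeta_\pm(\ell)$ solve

$$
\frac{d\zeta_\pm}{d\ell}=\frac{1\pm\gamma}{\ln4}\,\Phi(\zeta_\pm),\qquad\zeta_+(\ell_1-u_0)=-\frac b2\,\delta^{1/4},\qquad\zeta_-(\ell_1)=-2B\delta^{1/4}.
$$

For small $\delta$, (B9) and (B10) give $\zeta_-<\eta<\zeta_+$ on $[\ell_1-u_0,\ell_1]$.

Suppose that $\eta$ first touches $\zeta_+$ at some $\ell\in(\ell_1,\ell_*]$. On the window $[\ell-u_0,\ell]$ we have $\zeta_+=O(\delta^{1/4})$, so the slope of $\zeta_+$ varies by a factor $1+O(\delta^{1/8})$. Earlier times carry weight $O(e^{-u_0/2})=o(\delta)$, by (B8).

On the window, $\eta(\ell)-\eta(\ell-u)\ge\zeta_+(\ell)-\zeta_+(\ell-u)$. Together with (B11), this gives

$$
\mathcal I\ge(1+\gamma-o(1))\,\Phi(\eta).
$$

But (B7) gives $\mathcal I=\Phi(\eta)+O(e^{-\ell_1/3})=(1+o(1))\,\Phi(\eta)$, a contradiction. The same argument with the inequalities reversed excludes contact with $\zeta_-$.

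Therefore $\ell_*$ lies between the values of $\ell$ at which $\zeta_+$ and $\zeta_-$ reach $\delta^{1/4}$. Since $\Phi(\zeta)=(\delta+\zeta^2/2)(1+o(1))$ in this range, these values are

$$
\frac{\ln4}{1\pm\gamma}\;\pi\sqrt{\frac2\delta}\;(1+o(1)).
$$

The number $\gamma$ was arbitrary, and $\ln t-\ell$ does not depend on $\delta$. This proves (9). ∎
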